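# Optimal sequential change point detection in high dimensions when the noise distribution has to be learned

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monitoring schemes for high dimensional data usually compute one detector per component and take the maximum. Dependence between the components can make a change much easier to see, but it has to be learned from a training sample that is often too small to estimate it consistently. This paper determines the first-order optimal detection delay in this situation. We study two-stage schemes, which learn a list of real-valued scores and monitor each of them by a CUSUM statistic. For mixing time series these schemes control the probability of a false alarm, whatever the learning method. The main result states that for independent observations and a change in one unknown component they form an asymptotically complete class. Every monitoring scheme can be converted into a two-stage scheme that uses a vanishing fraction of additional training data and is as fast, including the leading constant, simultaneously for all regular noise distributions. Consequently, the optimal delay is governed by the Kullback–Leibler information of the predictive distribution of a single observation. For Gaussian noise with a general spectrum and unknown eigenvectors we evaluate this information explicitly, and we give a scheme that attains it without knowing the spectrum or the size of the change.

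## 1 Introduction

Sensor networks, financial markets and environmental records produce many parallel data streams, and a shift in one of them should be reported quickly. Such streams are rarely independent. In principle this is an advantage, since the other streams can be used to remove part of the noise from the affected one. In practice the joint distribution is known only through a stable initial sample, whose size $m$ may be smaller than the number $d$ of streams.

Gösmann, Stoehr, Heiny and Dette (2022) developed a monitoring scheme for high dimensional time series that takes the maximum of component-wise detectors. They also raise the possibility of a two-stage procedure, which first estimates the spatial structure and then adapts the detector to it. They regard a general analysis as possibly out of reach, and they advise against the approach because errors from the first stage could outweigh the gain. This leaves a basic question open. *How fast can a change be detected when the noise distribution can be learned only in part, and which procedures achieve this speed?*

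The present paper answers this question to first order for a shift of size $\Delta$ in one unknown component. Let $\alpha$ be the permitted probability of a false alarm and $L=\log(dm\Delta^2/\alpha)$.

1. A suitably calibrated two-stage scheme keeps its level for every learning method and under any spatial dependence. Adding learned scores to the component-wise ones costs nothing to first order (Theorem 3.4).
2. For independent observations, no monitoring scheme is faster than a two-stage scheme built from it (Theorem 3.6). No parametric model, sparsity or consistency of any estimator is assumed.
3. If the noise distribution is drawn from a prior, the optimal delay is $L/I$. Here $I$ is the Kullback–Leibler divergence between the shifted and the unshifted predictive distribution, provided that this quantity stabilizes (Theorem 3.7).
4. For Gaussian noise whose covariance matrix has uniformly distributed eigenvectors, the optimal delay is $2L/(J\Delta^2)$. The constant $J$ is an explicit function of the spectrum and of the limit of $d/m$ (Theorem 3.8).

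The proof of the second statement treats a given scheme as a black box. We first show that a scheme which detects a change can also locate the affected component. We then raise the power of the resulting test to nearly one. Finally, we hide shifted observations in a pool of unshifted ones and use the test to guess where they are. The chain rule turns this guess into a score for a single observation, with no first-order loss of information.

Section 2 introduces the testing problem and the two-stage schemes, and Section 3 contains the results. Proofs are given in Appendix A, and the results quoted from the literature are stated in Appendix B. We close the introduction with a discussion of earlier work.

**Related literature: two lines of research**

**(A) Level and delay of monitoring schemes.** The model with a stable initial sample and a controlled type I error is due to Chu, Stinchcombe and White (1996); see Aue and Kirch (2024) for a review. In high dimensions, Bastian, Tieplova, Dörnemann and Kutta (2026) combine the maximum statistic with multiscale weights and open-end monitoring. For independent observations and a change of fixed size, their delay is bounded by a small power of $m$. Chen, Wang and Samworth (2022) and Moen (2025) give delay bounds that adapt to sparsity. None of these methods exploits dependence between the components. Optimal constants for the procedure of Page (1954) and its relatives go back to Lorden (1971) and Lai (1998), and Chan (2017) treats many independent streams. In these three papers the distribution before the change is known.

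**(B) Tests based on estimated structure.** Hall and Jin (2010) and Cai, Liu and Xia (2014) transform the data by a precision matrix that is known or can be estimated consistently. For $d$ proportional to $m$, Robinson, Malinas and Hero (2021) study matched filters that are optimal within a class of eigenvalue shrinkage methods. Li, Fearnhead, Fryzlewicz and Wang (2024) train classifiers for retrospective change point detection. Testing with training data is understood on a fixed finite alphabet (Gutman, 1989), and Gerber, Han and Polyanskiy (2023) show that classifiers attain optimal testing rates in several specific models. Theorem 3.6 differs from these results in that it preserves the constant, compares with all procedures, and is not tied to a model.

## 2 Sequential monitoring with learned scores

Let $(Z_t)_{t\in\mathbb Z}$ be a stationary time series in $\mathbb R^d$ with unknown distribution. We observe
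$$X_t=Z_t+\delta\, 1\{t>m+k\},\qquad t=1,2,\dots,$$
where $k\ge0$, and test $H_0:\delta=0$ against $H_1:\delta\ne0$. The observations $X_1,\dots,X_m$ form the training sample.

We consider a monitoring period of length $K=\lfloor m/\log m\rfloor$, during which the amount of data on the noise remains $(1+o(1))m$. Longer and infinite periods are treated in Remark 3.5. A *monitoring scheme* is a possibly randomized stopping time $\tau\in\{1,\dots,K\}\cup\{\infty\}$, where the event $\{\tau\le t\}$ is decided from $X_1,\dots,X_{m+t}$. It has *level* $\alpha$ if $\mathbb P_{H_0}(\tau<\infty)\le\alpha$.

A *two-stage scheme* with block length $b\ge1$ and gap $g\ge0$ is defined as follows.

*Stage 1.* The *learning sample* consists of all training observations except the last $K$. From it, by any method, compute functions
$$f_1,\dots,f_N:(\mathbb R^d)^b\to[-\log\log m,\ \log\log m].$$
We call these functions scores.

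*Stage 2.* Put $M=\lfloor K/(b+g)\rfloor$. Cut the last $K$ training observations into $M$ blocks of length $b$, each preceded by $g$ unused observations. Let $\bar Y_j$ and $\hat s_j^2$ be the sample mean and variance of $e^{f_j}$ over these blocks, and set
$$\hat c_j=\log\Big(\bar Y_j+\frac{\hat s_j\log m}{\sqrt M}+\frac{\log^3m}{M}\Big).$$
Cut the monitoring period in the same way into blocks $B_1,\dots,B_M$. An alarm is raised at the end of the first block $B_t$ for which
$$\sum_{u=s+1}^t\big(f_j(B_u)-\hat c_j\big)\ \ge\ x_i:=\log\frac{NM}{2^i\alpha}+5\log\log m\tag{2.1}$$
holds for some $j\le N$, some integer $0\le i\le\log_2M$ and some multiple $s\in[0,t)$ of $2^i$.

**Remark 2.1.** For fixed $i$ and $j$, rule (2.1) is Page's CUSUM procedure with restarts permitted at multiples of $2^i$. If each score depends on one component only, the scheme is a maximum of component-wise detectors. Other possible scores are regression residuals, projections off estimated factors and outputs of classifiers.

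## 3 Main results

All limits are taken as $m\to\infty$. The dimension, the level, the change and the distribution of the noise may depend on $m$. The constants in the following assumptions do not.

**Assumption 3.1 (Dimension).** For some $D>0$,

- (D1) $d\le m^D$, $\ N\le m^{D+1}$ and $m^{-D}\le\alpha\le1$.

**Assumption 3.2 (Temporal dependence).** One of the following holds.

- (TD1) The $Z_t$ are independent, $b=1$ and $g=0$.
- (TD2) For some $\rho<1$, the $\beta$-mixing coefficients of $(Z_t)$ satisfy $\beta(l)\le m^D\rho^l$ for all $l\ge1$. Moreover, $b=\lceil\log^3m\rceil$ and $g=\lceil\log^2m\rceil$.

The last assumption is needed only for the optimality results, which are stated under (TD1). Let $P$ be the distribution of $Z_1$ and $Q_h$ that of $Z_1+\Delta u_h$, where $u_h$ is the $h$th unit vector.

**Assumption 3.3 (Regularity).** We have $m^{-1/2+c}\le\Delta\le1$ for some $c>0$. The functions $r_h=dQ_h/dP-1$ exist and satisfy

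- (R1) $\|r_h\|_{L^p(P)}\le\kappa_p\Delta$ for all $h\le d$ and all $p<\infty$;
- (R2) the matrix $\big(\int r_hr_i\,dP\big)_{h,i\le d}$ has operator norm at most $\kappa\Delta^2$.

We use mixing in (TD2) because it is inherited by arbitrary measurable scores. Condition (R2) is a finite-difference version of a bound on the Fisher information matrix. For $P=\mathcal N(\mu,\Sigma)$ and $\Omega=\Sigma^{-1}$, the matrix in (R2) has entries $\exp(\Delta^2\Omega_{hi})-1$ and norm at most $\exp(\Delta^2\|\Omega\|)-1$. Thus (R1) and (R2) hold whenever the smallest eigenvalue of $\Sigma$ is bounded away from zero. Correlations need not decay, and strong common factors are allowed.

### 3.1 Level and delay of two-stage schemes

If $P$ and $Q$ are the distributions of a block before and after the change, the information carried by a score $f$ is
$$I(f)=\int f\,dQ-\log\int e^f\,dP .$$

**Theorem 3.4.** *Let Assumptions 3.1 and 3.2 hold and let $\tau$ be a two-stage scheme.*

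*(a) For all large $m$, we have $\mathbb P_{H_0}(\tau<\infty)\le\alpha/\log^3m$.*

*(b) Fix $c,\varepsilon>0$. Let $\delta$ be arbitrary, $n\le m^{1-c}$ and $k\le K-(n+2)(b+g)$. Let $E$ be the event that one of the scores satisfies*
$$nI(f)\ge(1+\varepsilon)\log\frac{Nm}{n\alpha}\qquad\text{and}\qquad n\big(\operatorname{Var}_Pf+\operatorname{Var}_Qf\big)\le\log^{3/2}m .$$
*Then $\mathbb P\big(E\cap\{\tau>k+(n+1)(b+g)\}\big)\to0$.*

*Both statements are uniform in the learning method, the noise distribution, $\delta$, $n$ and $k$.*

**Remark 3.5.**

(1) The number of scores enters only through $\log N$. Merging a list of learned scores with a list of component-wise scores of comparable length therefore gives the better of the two delay bounds, to first order.

(2) Let $\psi:\mathbb R^d\to[-1,1]$ be a learned transformation whose mean changes by $\theta$. Let $\sigma^2=b^{-1}\operatorname{Var}\sum_{t\le b}\psi(Z_t)$ be the block version of its long-run variance. As scores, take the block average of $\psi$ multiplied by each element of
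$$\mathcal L=\{\pm(1+1/\log m)^{-i}:0\le i\le\log^2m\}.$$
Suppose that $m^{-1/2}\le b|\theta|/\sigma^2\to0$ and that the change increases the block variance by at most a constant factor. By Taylor's formula the best of these scores has information $(1+o(1))b\theta^2/(2\sigma^2)$. The change is then detected within $n\le m^{1-c}$ observations as soon as $n\theta^2\ge(2+\varepsilon)\sigma^2\log(Nm/(n\alpha))$.

(3) For open-end monitoring, start a new two-stage scheme at each of the times $m_0=m$, $m_{j+1}=m_j+\lfloor m_j/(2\log m_j)\rfloor$, with all earlier data as its training sample. Since $\sum_j\log^{-3}m_j=O(1/\log m)$, the overall level is at most $\alpha$ for large $m$. Every change falls into the first half of a period whose training sample is stable, so part (b) applies with $m_j$ in place of $m$.

### 3.2 Optimality of two-stage schemes

From now on we assume (TD1). Write $\mathbb P_{h,k}$ for the probability when $\delta=\Delta u_h$ and the change occurs after time $m+k$. With $L=\log(dm\Delta^2/\alpha)$, define
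$$p_P(\tau,x)=\frac1{dK}\sum_{h=1}^d\sum_{k=0}^{K-1}\mathbb P_{h,k}\Big(k<\tau\le k+\frac{xL}{\Delta^2}\Big).$$
This is the probability of a correct alarm with normalized delay at most $x$, for a uniformly chosen component and time. Some averaging is unavoidable, because a scheme may spend its whole error probability on one component and one time.

**Theorem 3.6 (Complete class).** *Assume (D1) and (TD1), and fix $\varepsilon>0$. For every monitoring scheme $\tau$ with $m$ training observations there is a two-stage scheme $\tau^*$, with $m+3K$ training observations and at most $d\log^2m$ scores, that has the following property for all large $m$. If $P$ satisfies Assumption 3.3 and $\tau$ has level $\alpha$ under $P$, then*
$$p_P(\tau^*,x+\varepsilon)\ \ge\ p_P(\tau,x)-\varepsilon\qquad\text{for all }0<x\le1/\varepsilon .$$
*The scheme $\tau^*$ does not depend on $P$. How large $m$ must be depends only on $\varepsilon$ and the constants in the assumptions.*

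Here $\tau^*$ is defined with the same values of $m$ and $K$ in Stage 2, and only its learning sample is longer. The scheme $\tau$ may be tailored to any class of distributions and may use the observations jointly in any nonlinear way. To first order, none of this does better than learning functions of a single observation, summing them, and taking a maximum.

The theorem reduces the monitoring problem to a problem about one observation, and this leads to a formula for the optimal delay. Let $P$ be drawn from a prior $\Pi=\Pi_m$ on distributions satisfying Assumption 3.3. Let $\bar P_{m'}$ be the conditional distribution of $Z_{m'+1}$ given $Z_1,\dots,Z_{m'}$, and let $\bar Q_{m',h}$ be its shift by $\Delta u_h$. For an independent, uniformly distributed $h$, put
$$I_{m'}=\operatorname{KL}\big(\bar Q_{m',h}\,\|\,\bar P_{m'}\big).$$

**Theorem 3.7 (Optimal delay).** *Assume (D1) and (TD1). Suppose that $I_{m'}/\Delta^2\to\iota\in(0,\infty)$ in probability whenever $m'/m\to1$.*

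*(a) If $x<1/\iota$, then $\int p_P(\tau,x)\,d\Pi(P)\to0$ for every sequence of schemes that have level $\alpha$ under $\Pi$-almost all $P$.*

*(b) There is a two-stage scheme $\tau$ with $m$ training observations such that $\int p_P(\tau,x)\,d\Pi(P)\to1$ for all $x>1/\iota$.*

For known $P$, the quantity $I_{m'}$ is the usual Kullback–Leibler information. Part (a) is also a minimax lower bound over every model, with or without temporal dependence, that contains the support of $\Pi$.

### 3.3 The value of unknown spatial correlation

Let $P=\mathcal N(0,\Sigma)$, where $\Sigma$ has deterministic eigenvalues and a Haar distributed matrix of eigenvectors. Assume that the eigenvalues lie in a fixed compact subset of $(0,\infty)$ and that their empirical distribution converges to $H$, with mean $\bar\sigma^2=\int t\,dH(t)$.

Let $d/m\to y\in(0,\infty]\setminus\{1\}$. For finite $y$, let $F$ be the limiting spectral distribution of the sample covariance matrix, which is determined by $H$ and $y$. Define
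$$\omega(\lambda)=\frac{1-y}{\lambda}-2y\lim_{\eta\downarrow0}\operatorname{Re}\int\frac{dF(t)}{t-\lambda-\mathrm i\eta},\qquad J=\int_{(0,\infty)}\lambda\,\omega(\lambda)^2\,dF(\lambda).\tag{3.1}$$
For $y=\infty$ put $J=1/\bar\sigma^2$.

The following scores attain the optimum. Let $S_z$ be the uncentered sample covariance matrix of the learning sample with the point $z$ appended. Write $[\,\cdot\,]_T$ for truncation to $[-T,T]$. Enumerate as $\xi_1,\xi_2,\dots$ the bounded continuous piecewise linear functions with finitely many nodes, all having rational coordinates. The scores are
$$z\mapsto\lambda\,\big[(\xi_l(S_z)z)_h\big]_T,\qquad h\le d,\quad\lambda\in\mathcal L,\quad l\le\log m,\quad T\in\mathbb N,\ T\le\log\log m.\tag{3.2}$$

**Theorem 3.8.** *Assume (D1), (TD1) and $m^{-1/2+c}\le\Delta\le1$. Then the hypothesis of Theorem 3.7 holds with $\iota=J/2$, so the optimal delay is*
$$(1+o(1))\,\frac{2\log(dm\Delta^2/\alpha)}{J\,\Delta^2}.$$
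*Part (b) of that theorem holds for the two-stage scheme with scores (3.2), which depends on none of $H$, $y$ and $\Delta$.*

**Remark 3.9.** Component-wise monitoring corresponds to the constant $1/\bar\sigma^2$, and knowledge of $\Sigma$ to $\int t^{-1}dH(t)$. For finite $y$, Lemma B.4 and the first two Wishart moments give
$$\int\lambda\omega\,dF=1,\quad\int\lambda\,dF=\bar\sigma^2,\quad\int\lambda^2\omega\,dF=(1+y)\bar\sigma^2,\quad\int\lambda^2dF=\int t^2dH+y\bar\sigma^4 .$$
The first two identities and the Cauchy–Schwarz inequality show that $J\ge1/\bar\sigma^2$, with equality only if $\omega$ is constant. By the last two, this forces $H$ to be a point mass. For every other $H$, learning the correlations shortens the delay for all admissible finite $y$, even if $d>m$. If $d/m\to\infty$, component-wise scores are optimal in this model. In that regime the advice of Gösmann et al. (2022) is correct.

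**Remark 3.10 (Scope).** Theorem 3.4 covers time series and arbitrary changes in the mean. The optimality results assume independence over time and a change in a single component. We do not claim a complete class theorem for serially dependent noise or for dense changes of unknown direction. The conversion in Theorem 3.6 is not computationally efficient, whereas the scheme (3.2) runs in polynomial time.

## Appendix A. Proofs of main results

The letter $C$ denotes constants that depend only on the constants in the assumptions and on parameters that have been fixed. Under Assumptions 3.1 and 3.3 we have $2c\log m\le L\le C\log m$.

### A.1 Proof of Theorem 3.4

By Lemma B.1 we may assume that the learning sample and the $2M$ blocks are independent. This changes probabilities by at most $2M\beta(g)$, which is smaller than any power of $1/m$. We condition on the learning sample and write $c_j=\log\int e^{f_j}dP$.

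(a) The variables $e^{f_j}$ take values in $[0,\log m]$. By Lemma B.2 with $v=\log^{3/2}m$, we have $\hat c_j\ge c_j$ for all $j$ outside an event of probability $2N\exp(-\log^{3/2}m)$.

For fixed $j$ and $s$, the process $\exp\sum_{u=s+1}^t(f_j(B_u)-c_j)$ is a nonnegative martingale with mean one. It reaches $e^{x_i}$ with probability at most $e^{-x_i}$. There are at most $2M/2^i$ starting points for each $i$. The sum of these bounds over $j$, $i$ and $s$ is at most $2\alpha(1+\log_2M)\log^{-5}m$, which proves (a).

(b) On $E$, fix a score $f_j$ with the stated properties. The standard deviation of $e^{f_j}$ under $P$ is at most $(\operatorname{Var}_Pf_j)^{1/2}\log m$, and $e^{c_j}\ge1/\log m$. Chebyshev's and Markov's inequalities give
$$n(\hat c_j-c_j)_+=O_{\mathbb P}\Big(\sqrt{n/M}\,\log^4m+(n/M)\log^4m\Big)=o_{\mathbb P}(1).$$

There are $n$ consecutive blocks after the change that end by time $k+(n+1)(b+g)$. Choose $i$ with $2^i\le\max(1,n/\log m)<2^{i+1}$. After discarding fewer than $2^i$ of these blocks, the remaining ones start at an admissible $s$, and at least $n(1-1/\log m)$ of them remain.

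The sum of $f_j(B_u)-c_j$ over these blocks has mean at least $(1+\varepsilon-o(1))\log(Nm/(n\alpha))$ and variance at most $\log^{3/2}m$. Moreover, $x_i\le\log(Nm/(n\alpha))+7\log\log m$ and $\log(Nm/(n\alpha))\ge c\log m$. Chebyshev's inequality shows that (2.1) holds with probability tending to one. ∎

### A.2 A preliminary result

We work with the variational functional of Nguyen, Wainwright and Jordan (2010),
$$G(f)=\int f\,dQ+1-\int e^f\,dP,$$
because it is affine in the pair $(P,Q)$. We write $G_h$ if $Q=Q_h$.

**Lemma A.1.** *Let $Q\ll P$ and $r=dQ/dP-1$.*

*(i) We have $G(f)\le I(f)$ and $G(f)\le\operatorname{KL}(Q\|P)\le\int r^2dP$. Equality $G(f)=\operatorname{KL}(Q\|P)$ holds for $f=\log(1+r)$.*

*(ii) For $T\ge1$, we have $G([f]_T)\ge G(f)-Ce^{-T}\int|r|^3dP$.*

*(iii) If $|f|\le T$ and $\|r\|_2\le\kappa_2\Delta$, then $\int f^2\,d(P+Q)\le C_T(\Delta^2+|G(f)|)$.*

*Proof.* Put $\Lambda=1+r$, so that $G(f)=\int(\Lambda f+1-e^f)\,dP$. The integrand is concave in $f$ and maximal at $f=\log\Lambda$. Together with $\log t\le t-1$, this gives (i).

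By concavity, truncation lowers the integrand only where $|\log\Lambda|>T$. The loss is at most $\Lambda\log\Lambda$ if $\Lambda>e^T$, and at most $e^{-T}$ if $\Lambda<e^{-T}$. In both cases it is at most $Ce^{-T}|r|^3$, which gives (ii).

For (iii), with norms taken in $L^2(P)$,
$$G(f)=\int rf\,dP-\int(e^f-1-f)\,dP\le\kappa_2\Delta\|f\|-\tfrac12e^{-T}\|f\|^2 .$$
This bounds $\|f\|^2$ as claimed. Finally, $\int f^2dQ\le\|f\|^2+T\kappa_2\Delta\|f\|$. ∎

### A.3 Proof of Theorem 3.6

Fix $x>0$ and let $n=\lfloor xL/\Delta^2\rfloor$. Then $n\to\infty$ and $n\le m^{1-c}$ for large $m$.

In this section a *test* is a $\{0,1\}$-valued function of $n$ observations. It may also use independent random numbers and *auxiliary observations*, which are independent draws from $P$. Adding $\Delta u_h$ to an auxiliary observation gives a draw from $Q_h$. We write $P^n\varphi$ for the rejection probability of $\varphi$ under $P^n$, including the auxiliary randomness. None of the constructions below uses any other knowledge of $P$.

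The proof rests on two lemmas.

**Lemma A.2 (Locating the component).** *Let $\varphi$ be a non-random test and $a=P^n\varphi$. Using $n\lceil\log^6m\rceil$ auxiliary observations, one can construct tests $\varphi_1,\dots,\varphi_d$ such that, for large $m$,*
$$\sum_{h=1}^dP^n\varphi_h\le Ca\log^5m+e^{-\log^{3/2}m},\qquad Q_h^n\varphi_h\ge Q_h^n\varphi-a-\frac C{\log m}.$$

**Lemma A.3 (From a test to a score).** *Fix $\varepsilon\in(0,1/10)$. There are constants $T$, $R$ and $c_0>0$ with the following property. From a test $\varphi$ one can construct a random score $f$ with $|f|\le T$, using $R$ independent sets of auxiliary variables for $\varphi$ and $O(n)$ further auxiliary observations. If*
$$P^n\varphi\le e^{-(1-\varepsilon)L}\qquad\text{and}\qquad Q_h^n\varphi\ge\varepsilon,$$
*then $\mathbb P\big(G_h(f)\ge(1-10\varepsilon)\Delta^2/x\big)\ge c_0$ for large $m$.*

*Proof of Lemma A.2.* Split $\{1,\dots,n\}$ into $B\le C\log m$ consecutive segments of length at most $\lceil\Delta^{-2}\rceil$. Let $\varphi^{(j)}$ be obtained from $\varphi$ by integrating out, with respect to $P$, all segments after the $j$th. Thus $\varphi^{(0)}=a$ and $\varphi^{(B)}=\varphi$.

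Let $V_{j,h}$ be the integral of $\varphi^{(j)}$ over segment $j$ with respect to $Q_h$, minus $\varphi^{(j-1)}$. It is a function of the first $j-1$ segments. If segment $j$ has length $l$, then
$$V_{j,h}=\int\varphi^{(j)}R_h\,dP^l,\qquad R_h(z_1,\dots,z_l)=\prod_{t=1}^l\big(1+r_h(z_t)\big)-1 .$$
The Gram matrix of $R_1,\dots,R_d$ has entries $(1+\int r_hr_i\,dP)^l-1$. The operator norm is submultiplicative for the entrywise product, so by (R2) this matrix has norm at most $(1+\kappa\Delta^2)^l-1\le e^{2\kappa}$. Since $0\le\varphi^{(j)}\le1$, it follows that
$$\sum_{h=1}^dV_{j,h}^2\le e^{2\kappa}\int(\varphi^{(j)})^2\,dP^l\le e^{2\kappa}\varphi^{(j-1)}.\tag{A.1}$$

We estimate $V_{j,h}$ by simulation. Complete the first $j-1$ segments by auxiliary observations, and take the difference between the values of $\varphi$ with and without a shift of segment $j$ by $\Delta u_h$. Let $\hat V_{j,h}$ be the average over $\lceil\log^6m\rceil$ independent completions. The same auxiliary observations serve for all $j$ and $h$. With $\eta=\log^{-2}m$, Hoeffding's inequality gives
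$$\mathbb P\big(|\hat V_{j,h}-V_{j,h}|>\eta\big)\le2\exp(-\tfrac12\log^2m).$$

Define $\varphi_h=1\{\max_j\hat V_{j,h}>2\eta\}$. By (A.1) and Markov's inequality,
$$\sum_{h}\sum_{j}P^n(V_{j,h}>\eta)\le Be^{2\kappa}a/\eta^2 .$$
This proves the first assertion.

Now let the observations have distribution $Q_h^n$. Then $V_{j,h}$ is the conditional mean of $\varphi^{(j)}-\varphi^{(j-1)}$ given the first $j-1$ segments. Let $\sigma+1$ be the first $j$ with $V_{j,h}>3\eta$, and let $\sigma=B$ if there is none. Then $\sigma$ is a stopping time and $\mathbb E\varphi^{(\sigma)}\le a+3\eta B$. Hence
$$Q_h^n\Big(\varphi=1,\ \max_jV_{j,h}\le3\eta\Big)\le a+3\eta B,$$
and the second assertion follows. ∎

*Proof of Lemma A.3.* Write $Q=Q_h$, $\ell=(1-\varepsilon)L$ and $P_t=(1-t)P+tQ$. Note that $n\Delta^2\le2x\ell$.

By (R1) and Taylor's formula, $\int(1+tr_h)^{1/\varepsilon}dP\le1+Ct^2\Delta^2$ for $t\in[0,1]$. Hölder's inequality then gives
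$$P_t^n\varphi\le(P^n\varphi)^{1-\varepsilon}\exp(Cnt^2\Delta^2).$$
We can therefore fix $\gamma\in(0,1/2)$, independent of $m$, such that
$$P_t^n\varphi\le e^{-(1-2\varepsilon)\ell}\qquad\text{for all }t\le2\gamma.\tag{A.2}$$

**Step 1: Raising the power.** We use reverse hypercontractivity, as Liu, van Handel and Verdú (2020) do for converses in information theory. Given an $n$-tuple $z$, form $z'$ by replacing each entry, independently with probability $\gamma$, by a new draw from $Q$.

Let $A$ be the set of tuples at which $\varphi$ rejects with probability at least $\varepsilon/2$. Then $Q^n(A)\ge\varepsilon/2$. Put $\vartheta=(\varepsilon/2)^{4/\gamma}$. By Lemma B.3, the set $\{z:\mathbb P(z'\in A)<\vartheta\}$ has $Q^n$-measure less than $\varepsilon/2$.

Choose $R$ with $(1-\vartheta\varepsilon/2)^R\le\varepsilon/2$, and let $\varphi'(z)$ be the maximum of $R$ independent realizations of $\varphi(z')$. If $z$ has distribution $P_\gamma^n$, then $z'$ has distribution $P_t^n$ for some $t\le2\gamma$. Together with (A.2), this gives
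$$Q^n\varphi'\ge1-\varepsilon,\qquad P_\gamma^n\varphi'\le Re^{-(1-2\varepsilon)\ell}.\tag{A.3}$$

**Step 2: Guessing hidden labels.** Let $s=\lceil(1+\varepsilon)n/\gamma\rceil$. Generate independent pairs $(W_i,Y_i)$, $i\le s$, as follows. The label $W_i$ is Bernoulli with parameter $\gamma$. The point $Y_i$ has distribution $Q$ if $W_i=1$ and $P$ otherwise.

Draw the auxiliary variables of $\varphi'$ once, and for $w\in\{0,1\}^s$ put
$$\Phi(w)=e^{-\ell}+\varphi'\big(\text{the first $n$ points $Y_i$ with }w_i=1\big).$$
The second term is zero if $w$ has fewer than $n$ ones. Let $\nu$ be the distribution of $W=(W_1,\dots,W_s)$, and define
$$q=\sum_w\nu(w)\Phi(w),\qquad\mu(w)=\nu(w)\Phi(w)/q .$$
The random probability measure $\mu$ is computed from the points $Y_i$ and the auxiliary variables, without the labels.

The $Y_i$ are independent with distribution $P_\gamma$. Hence (A.3) gives $\mathbb Eq\le e^{-(1-3\varepsilon)\ell}$ for large $m$. Given $W$, the points with label one are independent with distribution $Q$, and there are at least $n$ of them with probability tending to one. Hence (A.3) also gives $\mathbb E\log\Phi(W)\ge-2\varepsilon\ell$. By Jensen's inequality,
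$$\mathbb E\log\frac{\mu(W)}{\nu(W)}\ge\mathbb E\log\Phi(W)-\log\mathbb Eq\ge(1-5\varepsilon)\ell.\tag{A.4}$$

**Step 3: Passing to one observation.** This step is in the spirit of the passage from a distinguisher to a predictor in Yao (1982). Let $\pi_i(z)\in(0,1)$ be the conditional probability
$$\mu(w_i=1\mid w_1=W_1,\dots,w_{i-1}=W_{i-1}),$$
computed after $Y_i$ has been replaced by $z$. The random function $\pi_i$ is independent of $(W_i,Y_i)$. Put $f_i=\log(\pi_i/\gamma)$. The chain rule and the inequality $\log t\le t-1$ yield
$$\mathbb E\log\frac{\mu(W)}{\nu(W)}=\sum_{i=1}^s\mathbb E\Big[\gamma\int\log\frac{\pi_i}\gamma\,dQ+(1-\gamma)\int\log\frac{1-\pi_i}{1-\gamma}\,dP\Big]\le\gamma\sum_{i=1}^s\mathbb EG_h(f_i).$$

Choose $i$ uniformly at random. By (A.4) and the choice of $s$, we have $\mathbb EG_h(f_i)\ge(1-7\varepsilon)\ell/n$. Lemma A.1(i) gives the deterministic bound $G_h(f_i)\le\kappa_2^2\Delta^2\le C\ell/n$. Therefore $G_h(f_i)\ge(1-8\varepsilon)\ell/n$ with probability at least $c_0=\varepsilon/C$.

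Finally, let $f=[f_i]_T$. By Lemma A.1(ii), a large constant $T$ makes the loss from truncation at most $\varepsilon\ell/n$. Since $(1-9\varepsilon)\ell/n\ge(1-10\varepsilon)\Delta^2/x$, the proof is complete. ∎

The two lemmas combine as follows.

**Proposition A.4.** *Fix $x,\varepsilon>0$. There is a constant $T$ such that, for every scheme $\tau$, one can compute from $m+2K$ observations scores $f_{h,j}$, $h\le d$, $j\le\lceil\log m\rceil$, that are bounded by $T$ and have the following property. If $P$ satisfies Assumption 3.3, $\tau$ has level $\alpha$ under $P$, and $h$ is uniformly distributed, then for large $m$*
$$\mathbb P\Big(\max_jG_h(f_{h,j})\ge(1-\varepsilon)\Delta^2/x\Big)\ge p_P(\tau,x)-\varepsilon.$$

*Proof.* We may assume $\varepsilon<1$, and we put $\varepsilon'=\varepsilon/10$. Let $\mathcal D$ consist of the first $m+K$ observations, the random numbers used by $\tau$, and an independent uniform $k'\in\{0,\dots,K-1\}$.

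Run $\tau$ on the first $m+k'$ observations followed by $z_1,\dots,z_n$. Let $\varphi(z_1,\dots,z_n)$ be the indicator of the event $k'<\tau\le k'+n$. Given $\mathcal D$, this is a non-random test. Each finite value of $\tau$ lies in at most $n$ of the $K$ possible windows, so
$$\mathbb E\,P^n\varphi\le\alpha n/K,\qquad\mathbb E\,Q_h^n\varphi=p_P(\tau,x).$$

With probability at least $1-1/\log m$ we have $a=P^n\varphi\le\alpha n\log m/K=o(1)$. In that case the tests of Lemma A.2 satisfy, for all but a fraction $1/\log m$ of the components,
$$P^n\varphi_h\le C\,\frac{\alpha n}{dK}\log^7m+e^{-\log^{3/2}m}\log m\le e^{-(1-\varepsilon')L}.$$
Furthermore, $Q_h^n\varphi\ge2\varepsilon'$ with probability at least $p_P(\tau,x)-2\varepsilon'$. Hence $\varphi_h$ satisfies the hypotheses of Lemma A.3, with $\varepsilon'$ in place of $\varepsilon$, on a set of pairs $(\mathcal D,h)$ of probability at least $p_P(\tau,x)-2\varepsilon'-o(1)$.

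Apply that lemma $\lceil\log m\rceil$ times with disjoint auxiliary observations. On the set just described, all attempts fail with probability at most $(1-c_0)^{\log m}\to0$. The same auxiliary observations can be used for all $h$. Their number is $O(n\log^7m)$, which is less than $K$. ∎

*Final step in the proof of Theorem 3.6.* Apply Proposition A.4, with a small $\varepsilon'$ in place of $\varepsilon$, to each positive multiple $x$ of $\varepsilon/2$ up to $1/\varepsilon+\varepsilon$. Let $\tau^*$ use all the resulting scores, and $K$ further training observations for Stage 2. Then $N=O(d\log m)$.

Fix such an $x$ and put $n'=\lfloor(x+\varepsilon/4)L/\Delta^2\rfloor$, so that $\log(Nm/(n'\alpha))=(1+o(1))L$. If $\varepsilon'$ is small enough, Lemma A.1(i) and (iii) show that a score with $G_h(f)\ge(1-\varepsilon')\Delta^2/x$ satisfies
$$n'I(f)\ge(1+2\varepsilon')L,\qquad n'\big(\operatorname{Var}_Pf+\operatorname{Var}_{Q_h}f\big)=O(\log m).$$
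Theorem 3.4(b) applies to all but a vanishing fraction of the change times. By Theorem 3.4(a), an alarm before the change has vanishing probability. Thus
$$p_P(\tau^*,x+\varepsilon/2)\ge p_P(\tau,x)-\varepsilon'-o(1).$$
Monotonicity in $x$ completes the proof. ∎

### A.4 Proof of Theorem 3.7

In this section, probabilities include the draw of $P$ from $\Pi$ and the uniform choice of $h$.

**Lemma A.5.** *Fix $T,\varepsilon>0$ and let $m'/m\to1$. Let $f_{h,j}$, $j\le\lceil\log m\rceil$, be scores that are bounded by $T$ and computed from $m'$ observations. Then*
$$\mathbb P\big(\max_jG_h(f_{h,j})>(\iota+4\varepsilon)\Delta^2\big)\to0.$$

*Proof.* Fix $j$, and write $f=f_{h,j}$ and $U=G_h(f)/\Delta^2$. Let $\hat U$ be the average of
$$\Delta^{-2}\big(f(Z_t+\Delta u_h)+1-e^{f(Z_t)}\big)$$
over the next $K$ observations. Given $P$, $h$ and $f$, it has mean $U$. By Lemma A.1(iii) its variance is at most $C(1+|U|)/(K\Delta^2)$.

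For a constant $\eta>0$, let $\mathcal B=\{|\hat U-U|>\eta(1+|U|)\}$. Chebyshev's inequality gives
$$\mathbb E\big[(1+|U|)1_{\mathcal B}\big]\le C/(K\Delta^2).$$
Choose $\eta$ so small that, outside $\mathcal B$,
$$U>\iota+4\varepsilon\ \Longrightarrow\ \hat U>\iota+3\varepsilon\ \Longrightarrow\ U>\iota+2\varepsilon .$$

Condition on $h$, on $Z_1,\dots,Z_{m'+K}$ and on any random numbers used for $f$. Since $G$ is affine in $(P,Q)$, the conditional mean of $G_h(f)$ is the value of $G(f)$ for the pair of predictive distributions. By Lemma A.1(i) it is at most $I_{m'+K}$.

The event $A=\{\hat U>\iota+3\varepsilon,\ I_{m'+K}\le(\iota+\varepsilon)\Delta^2\}$ is determined by the conditioning variables. Therefore
$$(\iota+2\varepsilon)\mathbb P(A)-\frac C{K\Delta^2}\le\mathbb E[U1_A]\le(\iota+\varepsilon)\mathbb P(A),$$
and $\mathbb P(A\cup\mathcal B)\le C/(K\Delta^2)$. We sum this bound over $j$. The claim follows from $K\Delta^2\ge m^c$ and $I_{m'+K}/\Delta^2\to\iota$. ∎

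*Proof of part (a).* For small $\varepsilon$ we have $(1-\varepsilon)/x>\iota$. Proposition A.4 and Lemma A.5 then give $\limsup\int p_P(\tau,x)\,d\Pi\le\varepsilon$. Let $\varepsilon\to0$.

*Proof of part (b).* We first establish a criterion. Suppose that for every $\varepsilon>0$ a list of $dm^{o(1)}$ scores contains, for large $m$ and up to additive constants, uniformly bounded scores $f_1,\dots,f_d$ with
$$\liminf\ \mathbb EG_h(f_h)/\Delta^2\ge\iota-\varepsilon.\tag{A.5}$$
The variable $U=G_h(f_h)/\Delta^2$ is bounded above, so Lemma A.5 gives $\mathbb E(U-\iota)_+\to0$. Hence $\limsup\mathbb E(\iota-U)_+\le\varepsilon$, and $U\ge\iota-\sqrt\varepsilon$ with probability at least $1-\sqrt\varepsilon-o(1)$. Additive constants affect neither $I(f)$ nor the variances. As in the final step of Section A.3, Theorem 3.4 now shows that the two-stage scheme with this list satisfies (b).

It remains to exhibit such a list. With $m'=m-K$, take the scores
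$$\big[\log(d\bar Q_{m',h}/d\bar P_{m'})\big]_T,\qquad h\le d,\quad T=1,\dots,\lfloor\log\log m\rfloor .$$
At the point $Z_{m'+1}$ the density ratio equals $1+\mathbb E[r_h(Z_{m'+1})\mid h,Z_1,\dots,Z_{m'+1}]$. Apply Lemma A.1(i) and (ii) to the predictive distributions, and bound the third moment by Jensen's inequality and (R1). For fixed $T$, the mean of $G_h$ at the corresponding score is then at least $\mathbb EI_{m'}-Ce^{-T}\Delta^2$. By Fatou's lemma, (A.5) holds for large $T$. ∎

### A.5 Proof of Theorem 3.8

Assumption 3.3 holds by the discussion following it. By symmetry we may fix $h$, and by passing to subsequences we may assume that $\Delta\to\Delta_0\in[0,1]$.

For $m'/m\to1$, let $\mathbf Z$ be the matrix with rows $Z_1,\dots,Z_{m'}$, and put
$$S=\mathbf Z^\top\mathbf Z/m',\qquad\Omega=\Sigma^{-1},\qquad\Theta=\mathbb E[\Omega\mid\mathbf Z]=\mathbb E[\Omega\mid S].$$

**Step 1: The posterior mean of the precision matrix.** We show that $d^{-1}\operatorname{tr}(\Theta S\Theta)\to J$ in $L^1$. For finite $y$ and bounded continuous $\xi$, we also show that
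$$d^{-1}\,\mathbb E\operatorname{tr}\big[(\xi(S)-\Theta)S(\xi(S)-\Theta)\big]\to\int_{(0,\infty)}\lambda(\xi-\omega)^2\,dF.\tag{A.6}$$

The function $\Psi(S)=\log\int\exp(-m'\operatorname{tr}(\Omega S)/2)\,d\Pi$ is convex and invariant under orthogonal conjugation. Since $\det\Sigma$ is constant, its gradient is $-m'\Theta/2$. By invariance, every eigenvector $v_i$ of $S$, with eigenvalue $\lambda_i$, is an eigenvector of $\Theta$, with eigenvalue $\theta_i=\mathbb E[v_i^\top\Omega v_i\mid S]$.

Compare $S$ with the matrix in which $\lambda_i$ and $\lambda_j$ are exchanged. Monotonicity of the gradient of $\Psi$ gives
$$(\theta_i-\theta_j)(\lambda_i-\lambda_j)\le0 .$$
Hence $\theta_i=\theta(\lambda_i)$ for a random function $\theta$ that is nonincreasing and uniformly bounded.

Let $y$ be finite, and let $F_m$ be the empirical distribution of the $\lambda_i$. For continuous $\zeta$ with compact support in $(0,\infty)$, Lemma B.4 and bounded convergence give
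$$\int\zeta\theta\,dF_m=\mathbb E\big[d^{-1}\operatorname{tr}(\zeta(S)\Omega)\mid S\big]\to\int\zeta\omega\,dF\qquad\text{in }L^1.$$
Every subsequence has a further subsequence along which, almost surely, this convergence holds for a countable dense family of functions $\zeta$, $F_m\to F$ weakly, and $\|S\|$ stays bounded.

Fix such a realization and take any limit of the functions $\theta$ given by Helly's selection theorem. The limit has only countably many discontinuities, and $F$ has no atoms in $(0,\infty)$. We may therefore pass to the limit in the integrals, and the limit function equals $\omega$ almost everywhere on $(0,\infty)$ with respect to $F$. For the same reason,
$$\int\lambda(\xi-\theta)^2\,dF_m\to\int_{(0,\infty)}\lambda(\xi-\omega)^2\,dF .$$
The left-hand side is at most $Cd^{-1}\operatorname{tr}S$, which is uniformly integrable. This proves (A.6), and the choice $\xi=0$ gives the first claim.

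Now let $y=\infty$. The Hanson–Wright inequality and a net argument show that $d^{-1}\mathbf Z\mathbf Z^\top-\bar\sigma^2\,\mathrm{Id}$ and $d^{-1}\mathbf Z\Omega\mathbf Z^\top-\mathrm{Id}$ tend to zero in operator norm, in probability. Hence $v^\top\Omega v\to1/\bar\sigma^2$ uniformly over unit vectors $v$ in the range of $S$. It follows that $\max_{\lambda_i>0}|\theta_i-1/\bar\sigma^2|\to0$ in probability. Since $d^{-1}\operatorname{tr}S\to\bar\sigma^2$, the first claim holds. For constant $\xi$, the left-hand side of (A.6) tends to $\bar\sigma^2(\xi-1/\bar\sigma^2)^2$.

**Step 2: Asymptotic normality of the predictive score.** Put
$$s_t=(\Omega Z_t)_h,\qquad\bar s_t=(\Theta Z_t)_h=\mathbb E[s_t\mid\mathbf Z],\qquad\Lambda_{a,t}=\exp\big(as_t-a^2\Omega_{hh}/2\big)$$
for $0\le a\le1$. Each moment of these variables is bounded uniformly in $m$.

The distribution of $\Theta S\Theta$ is invariant under orthogonal conjugation. Given its spectrum, its $h$th diagonal entry has mean $d^{-1}\operatorname{tr}(\Theta S\Theta)$ and variance at most $Cd^{-2}\operatorname{tr}S^2$. Since $\mathbb E\operatorname{tr}S^2\le C(d+d^2/m')$, Step 1 and the law of large numbers give, in probability,
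$$\frac1{m'}\sum_t\bar s_t^2=(\Theta S\Theta)_{hh}\to J,\qquad\frac1{m'}\sum_ts_t^2-\Omega_{hh}\to0 .$$

Given $\Sigma$ and $S$, the $m'\times2$ matrix with rows $(\bar s_t,s_t)$ has a fixed Gram matrix, and its distribution is invariant under orthogonal maps from the left. Any fixed number of its rows are therefore, conditionally, asymptotically independent centered Gaussian pairs with variances $J$ and $\Omega_{hh}$. In particular, $\bar s_t$ converges in distribution to $\mathcal N(0,J)$, and $\mathbb E\bar s_t^2\to J$.

For such a Gaussian pair, whatever its covariance, both
$$\bar s_t^2-J\qquad\text{and}\qquad\bar s_t(\Lambda_{a,t}-as_t)\tag{A.7}$$
have mean zero. Hence the average of either expression over $v$ rows has $L^1$-norm at most $C/\sqrt v+o(1)$, for fixed $v$ and any sequence $a=a_m\in[0,1]$.

**Step 3: The predictive information.** Let $\mathcal D=(Z_1,\dots,Z_{m'})$. From now on, $s$, $\bar s$ and $\Lambda_a$ refer to the last row of a sample of size $m'+1$. Let $\bar s^{(v)}$ be the conditional mean of the same $s$ given $m'+v$ observations. By Step 2,
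$$\|\bar s^{(v)}-\bar s\|_2^2=\mathbb E(\bar s^{(v)})^2-\mathbb E\bar s^2\to0 .$$

We may thus replace $\bar s$ by $\bar s^{(v)}$ in (A.7). By exchangeability, the conditional mean given $\mathcal D$ is then unchanged if we average over the last $v$ rows. Let $m\to\infty$ and then $v\to\infty$. Since $\mathbb E[\bar ss\mid\mathcal D]=\mathbb E[\bar s^2\mid\mathcal D]$, we obtain
$$\mathbb E[\bar s^2\mid\mathcal D]\to J,\qquad\mathbb E[\bar s\Lambda_a\mid\mathcal D]-aJ\to0$$
in $L^1$, uniformly in $a$. For small $a$ we use in addition that $\mathbb E[\bar s\mid\mathcal D]=0$ and $\|\Lambda_a-1-as\|_2\le Ca^2$. Together these facts give
$$\sup_{0<a\le1}\ a^{-1}\,\big\|\mathbb E[\bar s\Lambda_a\mid\mathcal D]-aJ\big\|_1\to0.\tag{A.8}$$

Let $\bar p$ be the predictive density. As a function of the last observation, $\bar s=-\partial_h\log\bar p$. Consequently,
$$I_{m'}=\int\bar p(z)\log\frac{\bar p(z)}{\bar p(z+\Delta u_h)}\,dz=\int_0^\Delta\!\!\int\bar s(z+au_h)\,\bar p(z)\,dz\,da=\int_0^\Delta\mathbb E[\bar s\Lambda_a\mid\mathcal D]\,da .$$
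By (A.8), $I_{m'}/\Delta^2\to J/2$.

**Step 4: The scores (3.2).** We verify (A.5) with $m'=m-K$. For a learned function $\psi$ with $|\psi|\le T$, put $f=\Delta\psi-\Delta^2J/2$. Evaluating $\psi$ at the next observation, we have
$$\mathbb EG_h(f)=\Delta\,\mathbb E[\psi\Lambda_\Delta]-\tfrac12\Delta^2J+1-\mathbb Ee^{\Delta\psi-\Delta^2J/2}.\tag{A.9}$$
If $\Delta_0=0$, Taylor's formula shows that this equals
$$\Delta^2\big(\mathbb E[\psi\bar s]-\tfrac12\mathbb E\psi^2+o(1)\big).\tag{A.10}$$

First take $\psi=[\bar s]_T$. Then $\mathbb EG_h(f)/\Delta^2\to J/2$ as $m\to\infty$ and then $T\to\infty$. For $\Delta_0=0$ this follows from (A.10). For $\Delta_0>0$ it follows from (A.8), (A.9) and the asymptotic normality of $\bar s$.

Fix a large $T$. The same two formulas show that changing $\psi$ by $\eta$ in $L^2$ changes $\mathbb EG_h(f)/\Delta^2$ by at most $C_T\eta+o(1)$. By symmetry over rows and components, the squared $L^2$-distance between $(\xi(S_z)z)_h$ and $\bar s$ is the left-hand side of (A.6) for sample size $m'+1$. By Step 1, its limit is arbitrarily small for a suitable $\xi=\xi_l$. Finally, $\mathcal L$ contains a number $\lambda=(1+o(1))\Delta$. Thus (A.5) holds for the list (3.2). ∎

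## Appendix B. Technical auxiliary results

The first result is obtained by repeated application of the coupling lemma of Berbee (1979).

**Lemma B.1.** *Consider $l+1$ stretches of a stationary sequence that are separated by at least $g$ observations. The total variation distance between their joint distribution and the product of their distributions is at most $l\beta(g)$.*

The next inequality is Theorem 4 of Maurer and Pontil (2009).

**Lemma B.2.** *Let $Y_1,\dots,Y_M$ be i.i.d. with values in $[0,T]$, sample mean $\bar Y$ and unbiased sample variance $\hat s^2$. With probability at least $1-2e^{-v}$,*
$$\mathbb EY_1\le\bar Y+\hat s\sqrt{\frac{2v}M}+\frac{7Tv}{3(M-1)}.$$

The following bound is a consequence of the reverse hypercontractive inequality for simple operators of Mossel, Oleszkiewicz and Sen (2013). It passes from finite to general spaces by approximation with finite product $\sigma$-algebras.

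**Lemma B.3.** *Let $Y$ have distribution $Q^n$, and obtain $Y'$ by resampling each coordinate from $Q$ independently with probability $\gamma\in(0,1)$. If $Q^n(A)\ge\eta$ and $Q^n(B)\ge\eta$, then*
$$\mathbb P(Y\in B,\ Y'\in A)\ge\eta^{2/(1-\sqrt{1-\gamma})}\ge\eta^{4/\gamma}.$$

In the last lemma, the existence of $\omega$ and the regularity of $F$ are due to Silverstein and Choi (1995). The limit is due to Ledoit and Péché (2011).

**Lemma B.4.** *In the setting of Section 3.3 with finite $y\ne1$, the limit defining $\omega$ exists for all $\lambda>0$, and $F$ has a continuous density on $(0,\infty)$. For the sample covariance matrix $S$ and every continuous $\zeta$ with compact support in $(0,\infty)$,*
$$d^{-1}\operatorname{tr}\big(\zeta(S)\Sigma^{-1}\big)\to\int\zeta\,\omega\,dF\qquad\text{almost surely.}$$
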